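# Transverse instability of ultrashort breathers in the (2+1)-dimensional short-pulse equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the line breathers of the (2+1)-dimensional short-pulse equation SPE-I, which earlier simulations found to be robust against transverse noise. We prove that every smooth breather is in fact unstable, for either sign of diffraction, and we obtain the long-wave growth rate in closed form. For the sign used in the simulations, we show that the critical transverse period is exactly $\sqrt2\,\pi$ for every breather: linear perturbations of shorter period stay bounded, while periods just above it are unstable. Finally, we prove instability in the full nonlinear equation, for both transversely periodic and localized perturbations. No small-amplitude assumption is made.

## I. Introduction

Optical pulses with only a few cycles lie beyond the range of envelope models. In one dimension, they are described by the short-pulse equation (SPE), which arises in optical fibers [1] and in metamaterials [2]. The SPE can be transformed into the sine-Gordon (sG) equation, and the sG breather then yields an exact smooth few-cycle pulse [3]. Shen, Whitaker, Kevrekidis, Tsitsas and Frantzeskakis [4] added diffraction and obtained the model called SPE-I. They propagated a line breather with 1% noise up to $z=200$, and concluded that it is robust against transverse perturbations. We know of no later analysis of this question.

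Related models suggest a different outcome. Line solitons of the nonlinear Schrödinger (NLS) equation have neck and snake instabilities [5], and in the hyperbolic NLS equation arbitrarily short waves are unstable [6]. For breather stripes of the 2D sG equation, a long-wave instability was predicted by formal perturbation theory [7] and confirmed numerically [8]. Nonlinear transverse instability has been proved for traveling and standing solitary waves of several Hamiltonian models [9]. These results do not cover the SPE-I. The equation is quasilinear, its breather is periodic rather than stationary in a moving frame, and the higher harmonics of a perturbation resonate with the continuous spectrum.

Here we prove that all smooth line breathers of the SPE-I are linearly and nonlinearly unstable. For the parameters of Ref. [4] we also locate the exact short-wave cutoff, which has no counterpart in the hyperbolic NLS equation. The starting point is that, in the hodograph variables of the breather, the linearized SPE-I becomes a Klein–Gordon equation with an explicit periodic potential.

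Section II introduces the model and states the results. Sections III and IV treat the linear and nonlinear problems, respectively, and Sec. V discusses the findings.

## II. The SPE-I and its line breathers

### A. Normalization and breather solutions

The SPE-I reads
$$2E_{zt}-E_{xx}+\alpha E+s(E^3)_{tt}=0,\tag{1}$$
where $z$ is the evolution variable. We consider the focusing case $\alpha s>0$. Put $\delta=-\operatorname{sgn}\alpha$ and $u=\sqrt{6s/\alpha}\,E$, and take $\delta t$, $\sqrt{|\alpha|/2}\,x$ and $|\alpha|z/2$ as the new $t,x,z$. Then
$$u_{zt}=u+\tfrac16(u^3)_{tt}+\tfrac{\delta}{2}u_{xx}.\tag{2}$$
The media discussed in Ref. [4] have $\delta=-1$. The simulations there use $\alpha=-2$ and $s=-1/3$, which is Eq. (2) with $\delta=1$.

Let $m=\sin\gamma$, $\omega=\cos\gamma$ and $b=m/\omega$, with $0<\gamma<\pi/8$. The sG breather
$$\theta(X,T)=4\arctan\frac{b\sin\omega T}{\cosh mX}\tag{3}$$
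solves $\theta_{TT}-\theta_{XX}+\sin\theta=0$. We write $J=\cos\theta$, $V=1-J$, $X=y+z$ and $T=z-y$. The SPE breather $U(t,z)$ is given parametrically by [3]
$$U=\theta_X+\theta_T,\qquad t=y-\int_{-\infty}^yV\,dy',\tag{4}$$
where the integral is taken at fixed $z$. It is smooth exactly when $\gamma<\pi/8$, since $\min J=\cos4\gamma$ must be positive.

With $a=U^2/2$, the map (4) has $\partial t/\partial y=J$ and $\partial t/\partial z=-a$. Hence, in the variables $(t,z)$,
$$J\partial_t=\partial_X-\partial_T,\qquad \partial_z-a\partial_t=\partial_X+\partial_T,\qquad J_z-aJ_t=-a_tJ.\tag{5}$$
The difference $t+z-X$ is bounded. The functions $U$ and $V$, with all their derivatives, are $O(e^{-m|X|})$ and $O(e^{-2m|X|})$, respectively. Moreover,
$$U(t-P,z+P)=U(t,z),\qquad P=\pi/\omega .$$

The other line breathers, including the oblique ones of Ref. [4], follow from translations and from the symmetries
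$$u\mapsto \ell\,u(t/\ell,x,\ell z),\qquad u\mapsto u\big(t+cx+\tfrac\delta2c^2z,\;x+\delta cz,\;z\big).$$
It therefore suffices to study $U$. Note that the scaling does not change $x$.

### B. The linearized equation

We impose the zero-mass constraint of Ref. [4] by working in the class $\mathcal D=\partial_tH^\infty$, where $H^\infty=\bigcap_rH^r$. The breather belongs to this class, since $U=\partial_t(U_z-aU_t)$.

A perturbation $v(t,z)e^{ikx}$ obeys
$$v_z=\mu\,\partial_t^{-1}v+(av)_t,\qquad \mu=1-\tfrac\delta2k^2.\tag{6}$$
The operator $\partial_t^{-1}$ is a skew-adjoint Fourier multiplier, so it drops out of the usual $H^r$ energy estimates. Thus Eq. (6) has an invertible propagator $S(z,z')$ on every $H^r(\mathbb R)$, bounded uniformly in $\mu$ for $|z-z'|\le P$. The propagator preserves $\mathcal D$, because $\psi=\partial_t^{-1}v$ satisfies
$$\psi(z)=e^{\mu(z-z')\partial_t^{-1}}\psi(z')+\int_{z'}^ze^{\mu(z-z'')\partial_t^{-1}}(av)(z'')\,dz''.\tag{7}$$

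An *unstable mode with exponent* $\sigma$ is a nonzero solution of Eq. (6), with values in $\mathcal D$, such that
$$v(t-P,z+P)=e^{\sigma P}v(t,z),\qquad \operatorname{Re}\sigma>0 .$$

### C. Main results

**Theorem 1.** *Let $0<m<\sin(\pi/8)$.*

*(a) For $\delta=\pm1$ there is $k_0>0$ such that every $k\in(0,k_0)$ has an unstable mode with the real exponent*
$$\sigma(k)=mk\sqrt{\tfrac23\,(2-\delta-2m^2)}+O(k^2).\tag{8}$$

*(b) If $\delta=1$ and $k^2\ge2$, all solutions of Eq. (6) satisfy $\|v(z)\|_{L^2}\le C\|v(0)\|_{L^2}$ for $z\ge0$, where $C$ depends only on $m$.*

*(c) If $\delta=1$ and $\mu=1-k^2/2$ is positive and small enough, there is an unstable mode with*
$$\operatorname{Re}\sigma=16\,m\,\Sigma\,\mu^4+O(\mu^{9/2}),\tag{9}$$
*where $\Sigma=\Sigma(m)>0$ is given by Eq. (24).*

Parts (b) and (c) show that, for $\delta=1$, the infimum of the linearly unstable transverse periods is exactly $\sqrt2\,\pi$. In the units of Eq. (1), this is $2\pi/\sqrt{|\alpha|}$.

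**Theorem 2.** *Let $0<m<\sin(\pi/8)$ and $\delta=\pm1$. Let either $\Omega=\mathbb R^2$, or $\Omega=\mathbb R_t\times(\mathbb R/L\mathbb Z)_x$ where $k=2\pi/L$ has an unstable mode with exponent $\sigma$. Then there are $\eta_0,\rho_0>0$, distances $Z_n\to\infty$, and smooth solutions $u_n$ of Eq. (2) on $0\le z\le Z_n$, with $u_n-U\in\mathcal D(\Omega)$, such that*
$$\|u_n(0)-U(0)\|_{H^r(\Omega)}\le C_re^{-\rho_0Z_n}\quad\text{for all }r,$$
$$\inf_{q=q(t)}\|u_n(Z_n)-q\|_{L^2(\Omega)}\ge\eta_0 .$$
*In the periodic case one can take $\rho_0=\operatorname{Re}\sigma$ and $Z_n=nP$, and the lower bound also holds in $L^\infty$.*

The perturbed solution thus moves away from *all* $x$-independent profiles, within a distance logarithmic in the size of the perturbation. By Theorem 1, the periodic case includes every $L>2\pi/k_0$ and, for $\delta=1$, every $L$ slightly above $\sqrt2\,\pi$.

## III. Linear dynamics: long and short transverse waves

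### A. Reduction to a Klein–Gordon equation

With $v=\psi_t$, Eq. (6) reads $\partial_t(\psi_z-a\psi_t)=\mu\psi$. Multiplying by $J$ and using Eq. (5), we obtain
$$\psi_{TT}-\psi_{XX}+\mu J\psi=0.$$
We seek $\psi=e^{\lambda T}p(X,T)$, with $p$ of period $2\pi/\omega$ in $T$. Then
$$\mathcal Lp:=\big[(\partial_T+\lambda)^2-\partial_X^2+\mu J\big]p=0.$$

Set $\tau=\omega T$. Let $\langle f\rangle_T$ be the average over a period, and define
$$\langle f\rangle=\int\langle f\rangle_T\,dX,\qquad f_n=\langle fe^{-in\tau}\rangle_T,\qquad \hat f_n(\xi)=\int f_ne^{i\xi X}dX .$$
We solve $\mathcal Lp=0$ in the integral form
$$p=\mu RVp,\qquad (Rf)_n=G_{\kappa_n}*f_n,\tag{10}$$
where
$$G_\kappa=\frac{e^{-\kappa|X|}}{2\kappa},\qquad \kappa_n^2=\mu+(\lambda+in\omega)^2 .$$

Since $V$ is even in $X$ and has only even harmonics, $RV$ preserves both the parity in $X$ and the parity of $n$. We shall use odd $n$ with $(\lambda,\mu)$ near $(0,1)$, and even $n$ with $(\lambda,\mu)$ near $(0,0)$. For $|n|\ge2$ we choose the outgoing branch
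$$\kappa_n=(\lambda+in\omega)\big[1+\mu(\lambda+in\omega)^{-2}\big]^{1/2},$$
which is analytic in these neighborhoods because $4\omega^2>3$. We let $\kappa_{\pm1}$ be the roots near $m$. The root $\kappa_0$ is chosen in Sec. III E.

Let $\mathcal X_\pm$ be the $L^2$ spaces of $T$-periodic functions with measures $e^{\pm m|X|}dX\,dT$. Multiplication by $V$ maps $\mathcal X_-$ to $\mathcal X_+$. For $\operatorname{Re}\kappa\ge-m/4$, convolution with $G_\kappa$ is Hilbert–Schmidt from $L^2(e^{m|X|}dX)$ to $L^2(e^{-m|X|}dX)$, with norm $O(1/|\kappa|)$. Hence, apart from the harmonic $n=0$, the operator $R:\mathcal X_+\to\mathcal X_-$ is compact and analytic in $(\lambda,\mu)$.

Since $|\kappa_n|\sim|n|\omega$, the operator $R$ gains one $T$-derivative. By iteration, any solution $p\in\mathcal X_-$ of Eq. (10) has all its $T$-derivatives in $\mathcal X_-$. It is then smooth, by the equation $\mathcal Lp=0$.

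**Lemma 1.** *Let $p\ne0$ solve Eq. (10), with $\mu>0$ and $0<\operatorname{Re}\lambda<m/2$. If $n$ is even, assume also that $\operatorname{Re}\kappa_0>0$. Then $v=\psi_t$ is an unstable mode with $\sigma=2\lambda$.*

*Proof.* Put $\lambda_r=\operatorname{Re}\lambda$, $\varrho_n=\operatorname{Re}\kappa_n$ and $\omega_n=\operatorname{Im}\lambda+n\omega$. The imaginary and real parts of $\kappa_n^2$ give
$$\varrho_n\operatorname{Im}\kappa_n=\lambda_r\omega_n,\qquad(\varrho_n^2-\lambda_r^2)\big(1+\omega_n^2/\varrho_n^2\big)=\mu.\tag{11}$$
For $|n|\ge2$, $\operatorname{Im}\kappa_n$ has the sign of $\omega_n$. So all $\varrho_n$ are positive. The second identity then gives $\varrho_n>\lambda_r$, and in fact $\varrho_n-\lambda_r\ge c/(1+n^2)$.

By Young's inequality,
$$\|e^{-\lambda X}p_n\|_{L^2}\le C(1+n^2)\,\|e^{-\lambda X}(Vp)_n\|_{L^2}.$$
The right side decays faster than any power of $n$. Thus $\tilde p=e^{-\lambda X}p$ and all its $T$-derivatives are square integrable. The equation
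$$(\partial_X+\lambda)^2\tilde p=\big[(\partial_T+\lambda)^2+\mu J\big]\tilde p$$
gives the same for the $X$-derivatives.

Now $\psi=e^{2\lambda z}\tilde p(X,2z-X)$. By Sobolev embedding in $T$, it lies in $H^\infty$ at each fixed $z$. Finally, the shift $(t,z)\mapsto(t-P,z+P)$ fixes $X$ and adds $2P$ to $T$, so it multiplies $\psi$ by $e^{2\lambda P}$. ∎

All bounds in this proof are locally uniform in $(\lambda,\mu)$.

### B. Neutral modes at $k=0$

We first show that the resonant harmonics produce no additional neutral modes. Explicit solutions of the linearized sG equation play a similar role in the rigidity theory of the sG breather [10].

**Lemma 2.** *At $(\lambda,\mu)=(0,1)$, the solutions of Eq. (10) in $\mathcal X_-$ with odd harmonics are spanned by $\theta_T$ and $\theta_X$.*

*Proof.* Let $\mathcal L_0=\partial_T^2-\partial_X^2+J$. The functions $\theta_T$ and $\theta_X$ lie in its kernel and decay exponentially, so they solve Eq. (10). We show that the solution space has dimension at most two.

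Hirota's three-soliton solution of the sG equation [11] is $4\arctan(\mathsf G/\mathsf F)$, where
$$\mathsf F=1+\sum_{i<j}A_{ij}e_ie_j,\qquad \mathsf G=e_1+e_2+e_3+A_{12}A_{13}A_{23}\,e_1e_2e_3,$$
$$e_j=\varepsilon_je^{q_jy+z/q_j},\qquad A_{ij}=-\Big(\frac{q_i-q_j}{q_i+q_j}\Big)^2 .$$
This is an algebraic identity, valid for complex parameters. The choice $q_{1,2}=m\mp i\omega$, $\varepsilon_{1,2}=\mp ib$, $\varepsilon_3=0$ gives the breather (3), with
$$\mathsf F_0=1+e^{2mX},\qquad \mathsf G_0=2be^{mX}\sin\tau .$$

For odd $|n|\ge3$, take $q_3=\kappa_n+in\omega$. This number is imaginary, and $1/q_3=\kappa_n-in\omega$. Differentiating in $\varepsilon_3$ at zero gives a $T$-periodic solution of $\mathcal L_0\chi=0$:
$$\chi=e^{\kappa_nX-in\tau}Q,\qquad Q=\frac{\mathsf F_0\,(1+A_{13}A_{23}e^{2mX})-\mathsf G_0\,(A_{13}e_1+A_{23}e_2)}{\mathsf F_0^2+\mathsf G_0^2}.$$
As $X\to\pm\infty$, we have $Q_X\to0$ and $Q\to Q_\pm$, where $Q_-=1$ and $Q_+=A_{13}A_{23}\ne0$.

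Let $p=Rf$ with $f=Vp$. Since all $\operatorname{Re}\kappa_n\ge0$, both $p$ and $p_X$ are bounded in $X$ with values in $L^2_T$. The Wronskian $\langle p\chi_X-p_X\chi\rangle_T$ does not depend on $X$. As $X\to\pm\infty$ it equals, up to $o(1)$,
$$Q_\pm e^{\kappa_nX}(\kappa_np_n-p_n')=Q_\pm\int_{-\infty}^Xe^{\kappa_nX'}f_n\,dX'.$$
Comparing the two limits, we find that $\ell_n:=\int e^{\kappa_nX}f_n\,dX$ vanishes for all $|n|\ge3$.

If $\ell_1=\ell_{-1}=0$ as well, then for all $n$
$$p_n(X)=\int_X^\infty\frac{\sinh\kappa_n(X-X')}{\kappa_n}f_n(X')\,dX'.$$
The function $g=e^{mX}\|p\|_{L^2_T}$ then satisfies $g(X)\le C\int_X^\infty e^{-2m|X'|}g\,dX'<\infty$. Gronwall's lemma gives $p=0$. Hence $p\mapsto(\ell_1,\ell_{-1})$ is injective. ∎

### C. Long waves: proof of Theorem 1(a)

Put $\mu=1+\epsilon$. We work with odd harmonics and a fixed parity in $X$. Take $\varphi=\theta_T$ in the even case and $\varphi=\theta_X$ in the odd case. Consider the following system for $(p,d)\in\mathcal X_-\times\mathbb C$:
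$$p-\mu RVp=d\,R\varphi,\qquad\langle p\varphi\rangle=\langle\varphi^2\rangle.\tag{12}$$
Its linear operator is a compact perturbation of the identity, and the first equation implies $\mathcal Lp=d\varphi$.

At $\lambda=\epsilon=0$ this operator is injective. Indeed, pairing $\mathcal L_0p=d\varphi$ with $\varphi$ gives $d=0$. Lemma 2 and the condition $\langle p\varphi\rangle=0$ then give $p=0$.

Thus Eq. (12) has a unique solution, analytic in $(\lambda,\epsilon)$ near zero and real for real arguments. It satisfies $p=\varphi+O(|\lambda|+|\epsilon|)$. Every zero of $d$ gives a solution of Eq. (10).

We need a localized periodic solution of $\mathcal L_0\varphi_1=-2\varphi_T$. In the odd case, we take $\varphi_1=X\theta_T$. In the even case, we write $\theta=\Theta(X,\tau;\omega)$ and take $\varphi_1=\omega\,\partial_\omega\Theta$. This choice follows by differentiating $\omega^2\Theta_{\tau\tau}-\Theta_{XX}+\sin\Theta=0$ in $\omega$.

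Pair $\mathcal Lp=d\varphi$ with $\varphi-\lambda\varphi_1$. The transpose of $\mathcal L$ is $\mathcal L_0-2\lambda\partial_T+\lambda^2+\epsilon J$, and the terms linear in $\lambda$ cancel. We obtain
$$d\,\langle\varphi(\varphi-\lambda\varphi_1)\rangle=I_1\lambda^2+I_2\epsilon+O(|\lambda|^3+|\lambda\epsilon|+|\epsilon|^2),\tag{13}$$
where $I_1=\langle\varphi^2+2\varphi\,\partial_T\varphi_1\rangle$ and $I_2=\langle J\varphi^2\rangle$.

To evaluate these integrals, set $\zeta=\tan(\theta/4)$ and $H=\zeta^2/(1+\zeta^2)^2$. Then
$$\theta_T^2=16\omega^2H\cot^2\tau,\qquad\theta_X^2=16m^2H\tanh^2mX,\qquad J=1-8H.$$
Since $|\zeta|\le b<1$, we may use the series
$$H=\sum_{j\ge1}(-1)^{j-1}j\,\zeta^{2j},\qquad JH=\sum_{j\ge1}(-1)^{j-1}\frac{j(4j^2-1)}3\,\zeta^{2j}.$$
The Wallis integrals give
$$\langle\zeta^{2j}\cot^2\tau\rangle=\frac{b^{2j}}{mj(2j-1)},\qquad\langle\zeta^{2j}\tanh^2mX\rangle=\frac{b^{2j}}{mj(2j+1)}.$$
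Summing the series, we find
$$\langle\theta_T^2\rangle=16\omega\gamma,\qquad\langle\theta_X^2\rangle=16(m-\omega\gamma),$$
$$\langle J\theta_T^2\rangle=\tfrac{16}3m\omega^2(3-2m^2),\qquad\langle J\theta_X^2\rangle=\tfrac{16}3m^3(1-2m^2).$$

In the even case,
$$I_1=\omega^2\frac{d}{d\omega}\frac{\langle\theta_T^2\rangle}{\omega}=-\frac{16\omega^2}m.$$
In the odd case, integrating by parts in $T$ and then in $X$ gives
$$I_1=\langle\theta_X^2+\theta_T^2\rangle=16m .$$

Choose the even case for $\delta=-1$ (a neck mode) and the odd case for $\delta=1$ (a snake mode). Substitute $\epsilon=-\delta k^2/2$ and $\lambda=k\nu$. After division by $k^2$, the right side of Eq. (13) is real analytic in $(k,\nu)$, and it equals $I_1\nu^2-\delta I_2/2$ at $k=0$. This expression has a simple positive root $\nu_0$, with
$$\nu_0^2=\frac{\delta I_2}{2I_1}=\frac{m^2(2-\delta-2m^2)}6 .$$
The implicit function theorem gives a real zero $\lambda=k\nu_0+O(k^2)$ of $d$. Lemma 1 now yields Eq. (8). ∎

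### D. Short waves: proof of Theorem 1(b)

Let $v\in\mathcal D$ be a real solution of Eq. (6), and let $\varpi(t,z)$ be a smooth weight. For $j\ge0$, integration by parts gives
$$\begin{aligned}\frac d{dz}\int\varpi\,(\partial_t^jv)^2dt={}&\int\big[\varpi_z-a\varpi_t+(2j+1)a_t\varpi\big](\partial_t^jv)^2dt-\mu\int\varpi_t\,(\partial_t^{j-1}v)^2dt\\&+2\sum_{0\le l<j}\binom{j+1}{l}\int\varpi\,\partial_t^jv\;\partial_t^{j+1-l}a\;\partial_t^lv\,dt.\end{aligned}\tag{14}$$

Take $j=0$ and $\varpi=gJ$, with $g=\exp(-C_1\tanh mX)$. The derivatives of $J$ are $O(\operatorname{sech}^2mX)$, and $J\ge\cos4\gamma$. So for large $C_1$,
$$J\varpi_t=g'J+g\,(J_X-J_T)\le0 .$$
By Eq. (5), the bracket in Eq. (14) equals $g'J$, which is also nonpositive. Hence $\int gJv^2dt$ is nonincreasing whenever $\mu\le0$. The weight is bounded above and below, and $\mathcal D$ is dense in $L^2$, so the claim follows. ∎

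### E. Sharpness of the cutoff: proof of Theorem 1(c)

For small $\mu=h^2>0$, the potential $-\mu V$ weakly binds a state, which we construct as in Ref. [12]. Whether this state grows depends on a balance between radiation at positive and negative frequencies, similar to the golden-rule argument of Ref. [6]. Here the leading contributions cancel, so we must compute the next order.

Define
$$\Delta=\cosh^2mX+b^2\sin^2\tau,\qquad W=2\log\Delta,\qquad\Box=\partial_X^2-\partial_T^2,$$
$$Y=\frac{4\Box\Delta}\Delta=\frac{8m^2(\cosh2mX-\cos2\tau)}\Delta .$$
Direct differentiation gives
$$V=\Box W,\qquad VW=\tfrac12\Box(W^2)+2V-Y.\tag{15}$$
In particular, $\langle V\rangle=8m$. The nonzero harmonics of $W$, $W^2$ and $Y$ decay exponentially in $X$.

*Step 1: the mode.* We work with even harmonics and with functions even in $X$. Put
$$\kappa_0=h^2\nu,\qquad\lambda=ih(1-h^2\nu^2)^{1/2},$$
so that $\kappa_0^2=\mu+\lambda^2$. Split $Rf=R^\circ f+\langle f\rangle/(2\kappa_0)$. The operator $R^\circ$ is analytic in $(h,\nu)$ near $(0,4m)$.

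The function $p=(I-h^2R^\circ V)^{-1}1$ solves Eq. (10) exactly when $2\nu=\langle Vp\rangle$. By the implicit function theorem, this equation has a solution $\nu=4m+O(h^2)$. Thus $\operatorname{Re}\kappa_0>0$ and $\operatorname{Im}\lambda=h+O(h^3)$.

At $h=0$, the first identity in Eq. (15) gives $R^\circ V=c-W$ with a constant $c$. Therefore
$$f:=Vp=V+h^2V(c-W)+O(h^3)\quad\text{in }\mathcal X_+.\tag{16}$$

*Step 2: the balance law.* The quantity $\langle f^*Rf\rangle=h^{-2}\langle V|p|^2\rangle$ is real. Since the kernels $G_\kappa$ are even, this means that
$$\sum_n\iint f_n^*(X)\,\operatorname{Im}G_{\kappa_n}(X-X')\,f_n(X')\,dX\,dX'=0.\tag{17}$$

For $n=0$ we have
$$\operatorname{Im}G_{\kappa_0}=-\frac{\operatorname{Im}\kappa_0}{2|\kappa_0|^2}+O\big(|\operatorname{Im}\kappa_0|\,e^{m|X|/4}\big),\qquad\int f_0\,dX=2\nu .$$
With $\lambda_r=\operatorname{Re}\lambda$, the first identity in Eq. (11) shows that this term of Eq. (17) equals
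$$-2h^{-4}\operatorname{Im}\kappa_0\,\big(1+O(h^4)\big)=-\frac{\lambda_r}{2mh^5}\big(1+O(h)\big).$$

For $n\ne0$, let $i\xi_n$ be the value of $\kappa_n$ when $\lambda$ is replaced by $i\operatorname{Im}\lambda$. Then $\xi_n$ is real, and uniformly in $n$,
$$\operatorname{Im}G_{\kappa_n}=-\frac{\cos\xi_nX}{2\xi_n}+O\big(|\lambda_r|e^{m|X|/4}\big).$$
Since $f$ is even in $X$, Eq. (17) becomes
$$\lambda_r\big(1+O(h)\big)=-mh^5\sum_{n\ne0}\frac{|\hat f_n(\xi_n)|^2}{\xi_n}.\tag{18}$$

*Step 3: expansion.* Write $K=n\omega$. Then
$$\xi_n^2=K^2+2Kh+O(|K|h^3),\qquad\xi_n=K+h+O(h^2).$$
By Eq. (15), $\hat V_n(\xi)=(K^2-\xi^2)\hat W_n(\xi)$, which vanishes at $\xi=K$. For the same reason, $\widehat{(VW)}_n(K)=-\hat Y_n(K)$.

Set $w_n=\hat W_n(K)$, $w_n'=\hat W_n'(K)$ and $y_n=\hat Y_n(K)$. Equation (16) gives
$$\hat f_n(\xi_n)=-2Kh\,w_n+h^2(y_n-2Kw_n')+O(h^3),\tag{19}$$
with the error measured in $\ell^2$. The numbers $w_n$, $Kw_n'$ and $y_n$ are real, even in $n$, and rapidly decaying.

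The terms of order $h^2$ in the sum (18) therefore cancel between $n$ and $-n$. What remains is
$$\lambda_r=8m\Sigma h^8+O(h^9),\qquad\Sigma=\sum_{n=2,4,\dots}w_n\,(w_n+y_n-2Kw_n').\tag{20}$$
By Lemma 1, it only remains to prove that $\Sigma>0$.

*Step 4: the sign.* For fixed $T$, the functions $W_X-4m\tanh mX$ and $Y-16m^2$ decay as $\operatorname{Re}X\to\pm\infty$ and have period $i\pi/m$. The zeros of $\Delta$ in a period strip are
$$X=\frac{i\pi}{2m}\pm\frac{\phi}{\omega},\qquad\phi(\tau)=b^{-1}\operatorname{arcsinh}(b\sin\tau).$$
At these points, $W_X$ has residue $2$, and $Y$ has residues
$$\pm\frac{16m\,[1-(1-b^2)\sin^2\tau]}{\sinh2b\phi}.$$
The subtracted terms affect only the harmonic $n=0$. Integrating around the strip gives, for even $n>0$,
$$\hat W_n(\xi)=-\frac{4\pi\,\langle\cos(\xi\phi/\omega)\cos n\tau\rangle_T}{\xi\sinh(\pi\xi/2m)},\qquad y_n=-c_nD_n .\tag{21}$$
Here and below,
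$$c_n=\frac{4\pi}{n\omega\sinh(\pi n/2b)},\qquad A_n=\langle\cos n\phi\,\cos n\tau\rangle_T,\qquad B_n=\langle n\phi\sin n\phi\,\cos n\tau\rangle_T,\tag{22}$$
$$D_n=8nm\omega\Big\langle\big[1-(1-b^2)\sin^2\tau\big]\frac{\sin n\phi}{\sinh2b\phi}\cos n\tau\Big\rangle_T.\tag{23}$$
Substitution in Eq. (20) yields
$$\Sigma=\sum_{n=2,4,\dots}c_n^2A_n\Big[\Big(3+\frac{\pi n}b\coth\frac{\pi n}{2b}\Big)A_n+2B_n+D_n\Big].\tag{24}$$

The condition $\gamma<\pi/8$ implies $2\pi/b>15$ and $\sqrt3\,\omega>\pi/2$. On $[0,\pi/2]$, the function $\phi$ increases and satisfies $\omega\sin\tau\le\phi\le\sin\tau$. For any function $g$ of $\sin^2\tau$,
$$\langle g\cos2\tau\rangle_T=\frac2\pi\int_0^{\pi/4}\big[g(\tau)-g(\tfrac\pi2-\tau)\big]\cos2\tau\,d\tau .$$
We apply this formula to the three averages with $n=2$.

- In $D_2$, the function $g$ is a product of positive decreasing functions. Hence $D_2\ge0$.
- In $B_2$, we have $0\le g\le2$. Hence $|B_2|\le2/\pi$.
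- In $A_2$, the function $g=\cos2\phi$ decreases. It is at least $\cos1$ on $[0,\pi/6]$ and negative on $[\pi/3,\pi/2]$. Hence $A_2\ge\sqrt3\cos1/(2\pi)>1/7$.

The term $n=2$ in Eq. (24) thus exceeds $\frac17c_2^2\big(\frac{18}7-\frac4\pi\big)>c_2^2/7$.

For $n\ge4$, we have $|A_n|\le1$, $|B_n|\le n$, $|D_n|\le4n^2$ and $c_n\le\frac2nc_2e^{-\pi(n-2)/2b}$. Dropping the positive multiple of $A_n^2$, we see that the $n$th term is at least $-20c_2^2e^{-7(n-2)}$. These lower bounds sum to more than $-10^{-4}c_2^2$. Hence $\Sigma>c_2^2/8>0$, and Eq. (9) follows from $\sigma=2\lambda$. ∎

## IV. Nonlinear dynamics: periodic and localized perturbations

We use the high-order approximation scheme of Grenier [13], which Rousset and Tzvetkov [9] applied to transverse instabilities. The new work lies in the linear estimates around the breather.

### A. Estimates for the linear flow

**Lemma 3.** *For integers $r\ge1$ and $z\ge0$, the solutions of Eq. (6) satisfy*
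$$\|v(z)\|_{H^r}\le C\|v(0)\|_{H^r}+C\int_0^z\sum_{j<r}\big\|e^{-m|t+z'|}\partial_t^jv(z')\big\|_{L^2}\,dz'.\tag{25}$$
*The constant is independent of $z$ and is bounded for bounded $\mu$.*

*Proof.* Use Eq. (14) with $\varpi=1$ for $j=0$, and with $\varpi=J^{2j+1}$ for $1\le j\le r$. For $j\ge1$, the bracket vanishes by Eq. (5).

Let $\mathcal E$ be the sum of these weighted integrals; it is equivalent to $\|v\|_{H^r}^2$. Every remaining term has a coefficient that is $O(e^{-m|t+z|})$, and contains a factor $\partial_t^lv$ with $0\le l<r$. So $|\mathcal E'|$ is at most $C\mathcal E^{1/2}$ times the integrand in Eq. (25). Integration and the density of $\mathcal D$ finish the proof. ∎

**Lemma 4.** *Fix $\mu$ and $0<\beta'<\beta$. Let $F$ be continuous in $z\le0$ with values in $H^\infty$, and suppose that $\|F(z)\|_{H^r}\le C_re^{\beta z}$ for all $r$. Then*
$$v_z=\mu\partial_t^{-1}v+(av)_t+F_t$$
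*has a solution on $z\le0$, with values in $\mathcal D$, such that $\|v(z)\|_{H^r}\le C_r'e^{\beta'z}$ for all $r$.*

*Proof.* Let $Mf=(S(P,0)f)(\cdot-P)$ be the monodromy operator. Then $M^n$ equals $S(nP,0)$ up to a translation.

Suppose that $f_l\rightharpoonup0$ in $H^r$, $r\ge1$, with $\|f_l\|_{H^r}=1$. By Rellich's theorem and dominated convergence, the integral in Eq. (25) tends to zero for fixed $z$. Hence $\limsup_l\|M^nf_l\|_{H^r}\le C$, with $C$ independent of $n$. The essential norms of the powers $M^n$ are thus bounded, and the essential spectral radius of $M$ is at most one (compare Ref. [14]). The spectrum outside the closed unit disk is therefore discrete.

Choose $\beta''\in(\beta',\beta)$ so that the circle of radius $e^{\beta''P}$ avoids the spectrum of $M$ on every $H^r$, $r=1,2,\dots$. Let $\Pi$ be the Riesz projection associated with the exterior of this circle. It is the same for all $r$, because the resolvents agree.

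Put $\Pi(z)=S(z,0)\,\Pi\,S(0,z)$. By periodicity, the operators $S(z,z')(1-\Pi(z'))$ for $z\ge z'$, and $S(z,z')\Pi(z')$ for $z\le z'$, have norm at most $C_re^{\beta''(z-z')}$ on $H^r$. Consequently,
$$v(z)=\int_{-\infty}^zS(z,z')\big(1-\Pi(z')\big)F_t(z')\,dz'-\int_z^0S(z,z')\Pi(z')F_t(z')\,dz'$$
is a solution of size $O(e^{\beta''z})$ in every $H^r$.

Finally, Duhamel's formula from $z=-\infty$ shows that $v$ is the $t$-derivative of
$$\int_{-\infty}^ze^{\mu(z-z')\partial_t^{-1}}(av+F)(z')\,dz'\in H^\infty .$$
Hence $v\in\mathcal D$. ∎

### B. Approximate solutions

For $u=U+w$, Eq. (2) becomes
$$w_z=\mathcal Aw+(aw)_t+\big(\tfrac12Uw^2+\tfrac16w^3\big)_t,\qquad\mathcal A=\partial_t^{-1}\big(1+\tfrac\delta2\partial_x^2\big).\tag{26}$$
Apart from the skew-adjoint multiplier $\mathcal A$, which drops out of all $H^r$ estimates, this is a scalar quasilinear hyperbolic equation. The classical energy method [15] therefore gives a unique local solution in $H^\infty(\Omega)$, which continues as long as its $H^3$ norm stays bounded. As in Eq. (7), the class $\mathcal D$ is preserved.

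Let $w^{\rm ap}=\sum_{j=1}^N\eta^jv_j$, where the $v_j$ are real and satisfy
$$\partial_zv_j=\mathcal Av_j+(av_j)_t+\partial_tF_j,\tag{27}$$
$$F_j=\tfrac12U\sum_{j_1+j_2=j}v_{j_1}v_{j_2}+\tfrac16\sum_{j_1+j_2+j_3=j}v_{j_1}v_{j_2}v_{j_3}.$$
In particular, $F_1=0$.

**Lemma 5.** *Given $\rho>0$, there is $N$ with the following property. Suppose that $v_1,\dots,v_N\in\mathcal D(\Omega)$ solve Eq. (27) on $[0,Z]$, and that*
$$\|v_j(z)\|_{H^r}\le C_re^{j\rho(z-Z)}\quad\text{for all }r.\tag{28}$$
*Then, for small $\eta>0$, the solution of Eq. (26) with $w(0)=w^{\rm ap}(0)$ exists on $[0,Z]$, and*
$$\|w(Z)-\eta v_1(Z)\|_{H^3}\le C\eta^2 .$$
*Both $C$ and the required smallness of $\eta$ depend on the constants $C_r$, but not on $Z$.*

*Proof.* By Eq. (28), $w^{\rm ap}$ solves Eq. (26) up to a residual of $H^3$ norm at most $C\eta^{N+1}e^{(N+1)\rho(z-Z)}$. For small $\eta$, we also have $\|w^{\rm ap}\|_{W^{4,\infty}}\le1$.

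Let $g=w-w^{\rm ap}$. In the $H^3$ estimate for $g$, the only term with four derivatives of $g$ has the form $\frac12\int u^2\,\partial^3g\,\partial_t\partial^3g$, and we integrate it by parts. As long as $\|g\|_{H^3}\le1$, this gives
$$\frac d{dz}\|g\|_{H^3}\le C_0\|g\|_{H^3}+C\eta^{N+1}e^{(N+1)\rho(z-Z)},$$
where $C_0$ depends only on $U$ and $\Omega$.

Choose $N$ with $(N+1)\rho>C_0$. Since $g(0)=0$, we get $\|g(z)\|_{H^3}\le C\eta^{N+1}$, uniformly in $Z$. For small $\eta$ this closes the bootstrap and proves the claim. ∎

### C. Periodic perturbations: proof of Theorem 2 on the cylinder

Let $v$ be the unstable mode, and put $v_1=\operatorname{Re}(ve^{ikx})$ for $z\le0$. Fix numbers
$$\operatorname{Re}\sigma=\rho_1>\rho_2>\dots>\rho_N>\rho=\tfrac34\operatorname{Re}\sigma,$$
with $N$ given by Lemma 5.

We construct $v_j=O(e^{j\rho_jz})$, in every $H^r$, by induction. The source $F_j$ has finitely many transverse harmonics and is $O(e^{j\rho_{j-1}z})$. Applying Lemma 4 to each harmonic and taking the real part gives $v_j$.

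Now replace $v_j(t,x,z)$ by $v_j(t+nP,x,z-nP)$. This shift leaves $U$ unchanged, and Eq. (28) holds with $Z=nP$. Since $2\rho>\operatorname{Re}\sigma$, the initial perturbation is $O(e^{-Z\operatorname{Re}\sigma})$ in every $H^r$.

The profile $v_1(Z)$ is a translate of a fixed nonzero function with zero mean in $x$. Its distance from the $x$-independent functions, in $L^2$ and in $L^\infty$, is therefore at least some $c>0$ independent of $n$. By Lemma 5, the corresponding distance of $u(Z)$ is at least $c\eta-C\eta^2$. Fixing a small $\eta$ completes the proof. ∎

### D. Localized perturbations: proof of Theorem 2 in the plane

Let $\mathcal H_K$ be the Fréchet space of real functions in $H^\infty(\mathbb R^2)$ whose transverse spectrum lies in $|k|\le K$. Let $\mathbf S$ be the linearized propagator on $\mathbb R^2$, and define
$$\sigma_*=\sup_{K>0}\ \sup_{0\ne g\in\mathcal H_K}\ \limsup_{z\to\infty}\frac1z\log\|\mathbf S(z,0)g_t\|_{L^2}.$$
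Equation (14), with $j=0$ and $\varpi=1$, gives $\sigma_*\le\frac12\|a_t\|_\infty$.

We also have $\sigma_*>0$. Let $\psi_k$ be the real modes of Sec. III C, with $k$ in a compact interval $I\subset(0,k_0)$. They are bounded and weakly continuous in $k$ in every $H^r$. By Plancherel's theorem, $g=\int_I\psi_k(t,0)\cos kx\,dk$ gives growth at a rate of at least $\min_I\sigma(k)$.

Let $\beta>\sigma_*$. The Banach–Steinhaus theorem on $\mathcal H_K$ gives an index $r_0$ such that
$$\|\mathbf S(z,0)g_t\|_{L^2}\le Ce^{\beta z}\|g\|_{H^{r_0}},\qquad z\ge0 .$$
Lemma 3, taken in $L^2$ over $|k|\le K$, extends this bound inductively to every $H^r$. Periodicity and Eq. (7) then allow any starting point. Thus for each $K$ and $r$ there is $r'$ with
$$\|\mathbf S(z,z')g_t\|_{H^r}\le Ce^{\beta(z-z')}\|g\|_{H^{r'}},\qquad z\ge z',\quad g\in\mathcal H_K.\tag{29}$$

Take $\rho=\frac34\sigma_*$ and $\beta=\frac54\sigma_*$. By the definition of $\sigma_*$, there are $K$ and $g\in\mathcal H_K$ for which $e^{-\rho z}\|\mathbf S(z,0)g_t\|_{L^2}$ is unbounded. Choose $Z_n\to\infty$ so that the maximum of this function over $[0,Z_n]$ is attained at $Z_n$. For $Z=Z_n$, set
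$$v_1(z)=\frac{\mathbf S(z,0)g_t}{\|\mathbf S(Z,0)g_t\|_{L^2}}.$$
Then
$$\|v_1(Z)\|_{L^2}=1,\qquad\|v_1(z)\|_{L^2}\le e^{\rho(z-Z)},\qquad\|v_1(0)\|_{H^r}\le C_re^{-\rho Z}.$$
Lemma 3 and induction on $r$ give Eq. (28) for $j=1$.

For $j\ge2$, solve Eq. (27) with zero initial data. We have $F_j\in\mathcal H_{jK}$ and $j\rho>\beta$. Hence Eq. (29) and Duhamel's formula give Eq. (28), with constants independent of $n$.

Lemma 5 now yields $\|u(Z)-U(Z)\|_{L^2}\ge\eta-C\eta^2$, while the initial perturbation is $O(e^{-\rho Z})$ in every $H^r$. Every other $x$-independent profile is at infinite $L^2(\mathbb R^2)$ distance from $u(Z)$. This proves the theorem with $\rho_0=\rho$. ∎

## V. Discussion and conclusions

We have shown that no smooth line breather of the SPE-I is stable in the plane or on a wide cylinder. This holds for the whole family, from broad wave packets to the shortest few-cycle pulses. The long-wave instability is of neck type for the physical sign $\delta=-1$, and of snake type for $\delta=1$. Its rate is given by Eq. (8), and it persists in the nonlinear equation for smooth zero-mass perturbations.

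Our results also indicate how a finite simulation can miss the instability. For the sign used in Ref. [4], all noise components with $k\ge\sqrt2$ remain bounded in the linear approximation. The modes just below this cutoff grow very slowly, since the rate (9) contains both $\mu^4$ and the small factor $\sinh^{-2}(\pi\omega/m)$. The long-wave modes require a wide domain, and their rate is proportional to $mk$. We have not repeated those simulations.

The second model of Ref. [4], SPE-II, gives no information on diffraction. In the variables $(t,x-z,z)$ it is the one-dimensional SPE, with $x-z$ entering only as a parameter.

Several questions remain open. We have not determined the full set of unstable wavenumbers. In particular, we do not know whether it is the whole interval $0<k<\sqrt2$ when $\delta=1$, or whether it is bounded when $\delta=-1$. The stability statement in Theorem 1(b) is linear only. It would also be interesting to learn whether the unstable stripe ultimately disperses or undergoes wave breaking.
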